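# Dehn Functions of Graphic Arrangement Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite graph with at least two edges, and let $P_\Gamma$ be the fundamental group of the complement of the associated complex hyperplane arrangement. We show that the Dehn function of $P_\Gamma$ is exponential if $\Gamma$ contains $K_5$ minus an edge as an induced subgraph, and quadratic otherwise. We also determine when $P_\Gamma$ is automatic. It follows that groups of fibre-type arrangements need not be automatic or CAT(0).

**Contents.** 1. Introduction. 2. Preliminaries. 3. Fibre Squares of Surface Bundles. 4. Construction of Fillings. 5. Proof of Main Theorem. 6. Examples and Consequences.

## 1. Introduction

The pure braid group is the model for fundamental groups of complements of complex hyperplane arrangements. A recurring problem is to decide which of its properties the other such groups share (see [FR2]). The aim of this paper is to settle this for the isoperimetric inequality and for automaticity, over all subarrangements of the braid arrangement.

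For a finite simple graph $\Gamma$ with vertex set $V=\{1,\dots,n\}$, put
$$M_\Gamma=\{z\in\mathbb C^n : z_i\ne z_j \text{ for every edge } ij \text{ of }\Gamma\},\qquad P_\Gamma=\pi_1(M_\Gamma).$$
Let $K_5^-$ be the complete graph on five vertices with one edge removed. Our main result is the following.

**Theorem 5.1.** *Suppose that $\Gamma$ has at least two edges. The Dehn function of $P_\Gamma$ is exponential if $\Gamma$ has an induced subgraph isomorphic to $K_5^-$. It is quadratic otherwise.*

Let $I(\Gamma)$ be the bipartite graph that joins each edge of $\Gamma$ to the maximal cliques containing it. We shall deduce (Theorem 5.3) that $P_\Gamma$ is automatic, or equivalently biautomatic, exactly when $\Gamma$ has no induced $K_5^-$ and $I(\Gamma)$ is a forest.

The cases covered by Theorem 5.1 include:

1. Complete graphs. These give the pure braid groups, whose quadratic Dehn function is due to Thurston [E, Chapter 9]. We use this case as an input.
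2. Wheels with $k\ge4$ spokes. Up to a factor $\mathbb Z$ these give Stallings–Bieri groups, whose Dehn functions were shown to be quadratic by Carter and Forester [CaF].
3. All graphs containing no $K_4$. Their groups were studied by Cohen and Falk [CoF]. We find that they satisfy a quadratic isoperimetric inequality.
4. The braid arrangement on $n\ge5$ strands with one hyperplane deleted. This is a fibre-type arrangement, and its Dehn function is exponential.

There are two classical sources of arrangements with aspherical complement: simplicial arrangements (Deligne [De]) and fibre-type arrangements (Falk and Randell [FR1]). Charney [Ch] used Deligne's work to prove biautomaticity in the first class. Without asphericity, automaticity can fail for homological reasons. Matei and Suciu observed that Stallings' group, which is not of type $FP_3$, is an arrangement group (see [DPS]). Cohen and Falk [CoF] found many such examples among graphic arrangements, by embedding $P_\Gamma$ in products of free groups or of pure braid groups. More recently Bregman, Libgober and Zhu [BLZ] have studied which complements of plane curves have CAT(0) fundamental group. This leaves a natural question, to which we have not found an answer in the literature.

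**Question.** Is the group of an aspherical arrangement, or at least of a fibre-type arrangement, automatic? Does it satisfy a polynomial isoperimetric inequality?

By item 4, both answers are negative.

The quadratic half of Theorem 5.1 belongs with the work of Dison, Elder, Riley and Young [DERY], Carter and Forester [CaF], and Kropholler and Llosa Isenrich [KL] on kernels of maps from direct products to abelian groups. As they do in related settings, we reduce to filling triangles of normal forms, an idea that goes back to Gromov [Gr]. For the exponential half we use loops of the kind introduced by Epstein and Thurston for $SL_3(\mathbb Z)$ [E, Chapter 10] and by Bridson and Vogtmann for $\mathrm{Aut}(F_3)$ [BV]. The closest earlier result is that of Pueschel and Riley [PR] on mapping tori of products of two free groups, where the base is cyclic. Here the base is an arbitrary finitely presented group. We measure area by a form of the intersection pairing with values in the group ring [Tu]; for lower bounds on area from cocycles in general, see [Ge].

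### 1.1 Nine Hyperplanes: A Sketch

Take $\Gamma=K_5^-$, with missing edge $45$. The points $z_4,z_5$ move in the plane punctured at $z_1,z_2,z_3$, and they are allowed to collide. Thus $P_\Gamma$ is an extension of the pure braid group $P_3$ by $F_3\times F_3$.

Let $f\in P_3$ be pseudo-Anosov and let $c$ be an essential simple closed curve. Moving $z_4$ around $f^m(c)$ commutes with moving $z_5$ around $f^{-m}(c)$. Each motion has word length $O(m)$, so the commutator is a short null-homotopic loop. However, the two curves cross exponentially many times. In the universal cover of $M_\Gamma$, each crossing gives a different lift of the deleted hyperplane $z_4=z_5$ which this loop links. A relator links only boundedly many lifts, so the area is exponential.

If $K_5^-$ does not occur, two maximal cliques share at most one edge. Their braid groups then interact only through abelian quotients. We shall use full twists to remove these interactions at quadratic cost.

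### 1.2 Outline of the paper

Section 2 collects the facts we need about Dehn functions and braid groups. Section 3 proves the lower bound, for the fibre square of any bundle of surfaces with at least two punctures. Section 4 gives an exponential upper bound for every graph, and a quadratic one when there is no induced $K_5^-$. Section 5 assembles the main theorem and classifies the automatic groups $P_\Gamma$. Section 6 gives applications and records what remains open.

## 2. Preliminaries

### 2.1 Dehn functions

Fix a finite presentation of a group $G$. The **area** of a word representing $1$ is the least number of conjugates of relators and their inverses whose product is freely equal to it. The **Dehn function** $\delta_G(L)$ is the largest area of such a word of length at most $L$. We write $f\preceq g$ if $f(L)\le Cg(CL+C)+CL+C$ for some $C$. Up to the resulting equivalence, $\delta_G$ does not depend on the presentation.

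We say that $w$ can be **converted into $w'$ at cost $A$** if $w=w'$ in $G$ and $w^{-1}w'$ has area at most $A$. Any fixed relation of $G$ can be applied at bounded cost. Consequently, a homomorphism of finitely presented groups increases area by at most a constant factor, and $\delta_H\preceq\delta_G$ whenever $H$ is a retract of $G$.

We also use two standard facts. A finitely presented group containing $\mathbb Z^2$ is not hyperbolic, so its Dehn function is at least quadratic [BH, III.H.2]. An automatic group has at most quadratic Dehn function and is of type $FP_\infty$ [E].

### 2.2 Braid groups and graphic groups

Let $P_n$ be the pure braid group, based at the points $1,\dots,n\in\mathbb C$. Its standard generator $a_{ij}=a_{ji}$ is the full twist along an arc from $i$ to $j$ in the upper half plane. For the following, see [Bi, Chapter 1] and [FM, Chapter 9].

**(P1)** For $X\subset V$ there is a retraction $\pi_X$ of $P_n$ which fixes $a_{ij}$ when $i,j\in X$ and kills the other generators. Its image is $P_{|X|}$ with its standard generators.

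**(P2)** The kernel of $\pi_{V\setminus\{u\}}$ is generated by the $a_{ui}$, $i\ne u$. For $u=n$ this gives an extension
$$1\to\pi_1(\mathbb C\setminus\{1,\dots,n-1\})\to P_n\to P_{n-1}\to1,$$
whose monodromy is the natural map to the mapping class group.

**(P3)** The group $H_1(P_n)$ is free abelian on the $a_{ij}$. For $n\ge2$ the centre of $P_n$ is generated by the full twist, which is a product of all the $a_{ij}$, each occurring once. The quotient $\overline P_n$ by the centre has a finite classifying space of Euler characteristic $(-1)^n(n-2)!$.

**(P4)** The group $P_n$ is biautomatic [E, Chapter 9], [Ch]. In particular its Dehn function is at most quadratic.

Filling a hyperplane back in kills its meridian. Hence $P_\Gamma$ is the quotient of $P_n$ by the normal closure of those $a_{ij}$ for which $ij$ is not an edge. We call the remaining generators **letters**, and use the same symbol for an edge and its letter. We fix a finite presentation of $P_\Gamma$ on the letters.

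The maps $\pi_X$ descend to $P_\Gamma$. Thus the group of an induced subgraph is a retract of $P_\Gamma$. For a word $w$, we let $\pi_X(w)$ be the word obtained by deleting the letters not contained in $X$.

Let $U_u$ be the subgroup of $P_\Gamma$ generated by the letters at the vertex $u$. By (P2) it is normal, and it is the kernel of $\pi_{V\setminus\{u\}}$.

**Lemma 2.1.** *If $u\ne v$ are not adjacent, then $U_u\cap U_v=1$, and $U_u$ commutes with $U_v$. In particular, two letters $e,f$ commute unless $e\cup f$ is a clique.*

**Proof.** No letter lies at both $u$ and $v$. So $\pi_{V\setminus\{v\}}$ is the identity on $U_u$ and is trivial on $U_v$. The two normal subgroups therefore meet trivially, and hence commute. If $e\cup f$ is not a clique, there are distinct non-adjacent vertices $u\in e$ and $v\in f$. $\square$

## 3. Fibre Squares of Surface Bundles

Let $\Sigma$ be an oriented complete hyperbolic surface of finite area with at least two cusps, and let $N=\pi_1(\Sigma)$. Consider an extension
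$$1\to N\to H\to B\to1$$
with $B$ finitely presented. We assume that its monodromy consists of orientation-preserving mapping classes fixing each puncture. The **fibre square** $H^{(2)}$ is the group of pairs in $H\times H$ with the same image in $B$. It is an extension of $B$ by $N\times N$, so it is finitely presented.

Write $i(\cdot,\cdot)$ for geometric intersection number.

**Theorem 3.1.** *Let $f$ lie in the image of the monodromy, and let $c$ be an essential non-peripheral simple closed curve in $\Sigma$. There are a finite presentation of $H^{(2)}$ and $\epsilon>0$ such that*
$$\delta_{H^{(2)}}(8m+4)\ \ge\ \epsilon\, i(f^{2m}c,c)\qquad\text{for all } m\ge1.$$

### 3.1 Linking numbers

We use the Klein model $D$ of the closed hyperbolic disc, in which geodesics are chords. By Nielsen's boundary extension of lifts of homeomorphisms, the action of $N$ on $S^1=\partial D$ extends to an action of $H$ by orientation-preserving homeomorphisms. This action preserves each $N$-orbit of parabolic fixed points. Choose two such points $\xi,\eta$ lying over different cusps.

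Let $\mathcal C$ be the Cayley graph of $H^{(2)}$ for a finite generating set. For a vertex $g=(g_1,g_2)$, put
$$x_g=g_1\xi\in N\xi,\qquad y_g=g_2\eta\in N\eta .$$
For each $\nu\in N$ we define a continuous map
$$\Phi_\nu:\mathcal C\to\{(x,y)\in D\times D: x\neq y\}.$$
It sends $g$ to $(x_g,\nu y_g)$. Along the edge from $g$ to $gs$, where $s$ is a generator, the first coordinate runs along the chord from $x_g$ to $x_{gs}$. After that, the second runs along the chord from $\nu y_g$ to $\nu y_{gs}$. The coordinates never coincide, because the stationary one lies on $S^1$ and $N\xi\cap N\eta=\emptyset$.

For a closed edge path $p$, let $\mathrm{lk}_\nu(p)$ be the winding number of $y-x$ about $0$ along $\Phi_\nu\circ p$. This is an additive function of the $1$-cycle carried by $p$. Put
$$\|p\|=\sum_{\nu\in N}|\mathrm{lk}_\nu(p)|.$$

**Lemma 3.2.** *For every closed edge path $p$ and every $h\in H^{(2)}$, we have $\|p\|<\infty$ and $\|hp\|=\|p\|$.*

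**Proof.** Call the chords traced by the two coordinates along $\Phi_\nu\circ p$ the $x$-chords and the $y$-chords. Each family forms a connected path.

Suppose that no $x$-chord crosses a $y$-chord. Then all the points $\nu y_g$, $g\in p$, lie in one component of the complement in $S^1$ of the points $x_g$, $g\in p$. The convex hulls of these two finite sets are disjoint, and the loop lies in their product. Hence $\mathrm{lk}_\nu(p)=0$.

The $x$-chords project to geodesics of $\Sigma$ with both ends in one cusp. The $y$-chords project to geodesics with both ends in another cusp. Two such geodesics cross finitely many times. So only finitely many $\nu$ give a crossing, and $\|p\|<\infty$.

Now let $h=(h_1,h_2)$, and put $\nu'=h_1\nu h_2^{-1}$. The map $\nu\mapsto\nu'$ is a bijection of $N$, and
$$(x_{hg},\ \nu' y_{hg})=(h_1x_g,\ h_1\nu y_g).$$
The homeomorphism $h_1$ of $S^1$ is isotopic to the identity. Moving the endpoints of all chords by such an isotopy deforms $\Phi_{\nu'}\circ hp$ into $\Phi_\nu\circ p$, without the two coordinates ever meeting. Thus $\mathrm{lk}_{\nu'}(hp)=\mathrm{lk}_\nu(p)$. $\square$

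As a $1$-cycle, a loop of area $A$ is a signed sum of $A$ translates of relator loops. We therefore have:

**Corollary 3.3.** *There is $C>0$ such that $\|w\|\le C\cdot\mathrm{Area}(w)$ for every word $w$ representing $1$.*

### 3.2 Loops of large area

**Proof of Theorem 3.1.** Choose an element of $B$ with monodromy $f$. Since $H$ preserves $N\xi$ and $N\eta$, this element has lifts $\phi,\psi\in H$ with $\phi\xi=\xi$ and $\psi\eta=\eta$. Let $a\in N$ represent $c$. Include $t=(\phi,\psi)$, $(a,1)$ and $(1,a)$ among the generators, and put
$$w_m=\big[\,t^m(a,1)t^{-m},\ t^{-m}(1,a)t^{m}\,\big].$$
This word has length $8m+4$. It is the commutator of $(a_m,1)$ and $(1,b_m)$, where $a_m=\phi^ma\phi^{-m}$ and $b_m=\psi^{-m}a\psi^m$. So it represents $1$.

Each $\Phi_\nu$ is constant on the $t$-edges. Hence $\Phi_\nu\circ w_m$ runs once around the boundary of the rectangle $\alpha\times\nu\beta$, where $\alpha$ is the chord from $\xi$ to $a_m\xi$ and $\beta$ is the chord from $\eta$ to $b_m\eta$. The function $y-x$ is affine on this rectangle. Its winding number is $\pm1$ if $\alpha$ crosses $\nu\beta$, and $0$ otherwise. Thus $\|w_m\|$ is the number of crossings between the projections of $\alpha$ and $\beta$ to $\Sigma$.

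Choose disjoint horocyclic neighbourhoods of the two cusps. Take them so small that each projected geodesic misses the neighbourhood of the other cusp, and meets its own in two terminal rays. Cut off these rays. Joining the resulting endpoints along the horocycles, with suitable winding, produces closed curves representing $a_m$ and $b_m$. No new crossings between the two curves are created. Therefore
$$\|w_m\|\ \ge\ i(f^mc,f^{-m}c)=i(f^{2m}c,c).$$
The theorem follows from Corollary 3.3. $\square$

### 3.3 The graph $K_5^-$

**Proposition 3.4.** *The Dehn function of $P_{K_5^-}$ is at least exponential.*

**Proof.** Number the vertices so that the missing edge is $45$. The retractions onto $\{1,2,3,4\}$ and $\{1,2,3,5\}$ give a homomorphism from $P_{K_5^-}$ to the fibre square of the extension $P_4\to P_3$ in (P2). Its kernel is $U_5\cap U_4$, which is trivial by Lemma 2.1. Its image contains $N\times1$ and projects onto the second factor. So it is an isomorphism.

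Here $\Sigma$ is the sphere with four punctures. Essential non-peripheral simple closed curves correspond to slopes, with $i(p/q,r/s)=2|ps-qr|$ [FM, Section 2.2.5]. The braids $a_{12}$ and $a_{23}$ act as Dehn twists about two curves that cross twice. In suitable coordinates, $f=a_{12}a_{23}^{-1}$ acts on slopes by
$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.$$
The entries of the powers of this matrix grow exponentially. So does $i(f^{2m}c,c)$ for the curve $c$ of slope $1/0$. Now apply Theorem 3.1. $\square$

## 4. Construction of Fillings

Throughout this section, constants in $O(\cdot)$ may depend on $\Gamma$ and its presentation, but not on the length $L\ge1$.

### 4.1 An exponential bound for all graphs

**Proposition 4.1.** *For every $\Gamma$, the Dehn function of $P_\Gamma$ is at most exponential.*

**Proof.** We use induction on the number of vertices. Complete graphs are covered by (P4), so suppose that $u\ne v$ are not adjacent. Call a letter *neutral* if it lies at neither $u$ nor $v$.

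There is $K\ge2$ with the following two properties. First, since $U_v$ is normal, the conjugate of a letter at $v$ by a neutral letter or its inverse can be converted, at cost at most $K$, into a word of length at most $K$ in the letters at $v$. Second, by Lemma 2.1, a letter at $u$ can be moved past a letter at $v$ at cost at most $K$.

Let $s$ be a letter at $u$, let $r$ be a letter at $v$, and let $g$ be a neutral word of length at most $L$. Conjugating by one letter at a time converts $g^{-1}rg$, at cost at most $K^{L+1}$, into a word of length at most $K^L$ in the letters at $v$. Hence
$$\mathrm{Area}\,[s,\ g^{-1}rg]\le3K^{L+1}.\tag{1}$$

For a word $w$, let $w_1$, $w_2$ and $w_0$ be obtained by deleting the letters at $v$, at $u$, and at both, respectively. We claim that if $|w|\le L$, then $w$ can be converted into $w_1w_0^{-1}w_2$ at cost at most $3L^2K^{L+1}$.

Build $w$ one letter at a time. Appending a neutral letter or a letter at $v$ preserves the identity $w=w_1w_0^{-1}w_2$ at no cost. To append a letter $s^{\pm1}$ at $u$, we must move it past $w_0^{-1}w_2$. This word is freely equal to a product of at most $L$ words $g^{-1}r^{\pm1}g$ of the kind appearing in (1). The claim follows.

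If $w$ represents $1$, then $w_0,w_1,w_2$ represent $1$ in the groups of proper induced subgraphs. They have length at most $L$, so the inductive hypothesis bounds their areas. $\square$

### 4.2 Cliques and balanced words

**For the rest of Section 4, assume that $\Gamma$ has no induced $K_5^-$.**

**Summary of Notation:**

- $\mathcal Q$ is the set of maximal cliques with at least two vertices.
- For a clique $R$, an **$R$-letter** is an edge in $R$, and an **$R$-word** is a word in these letters.
- $P_R$ is the pure braid group generated by the $R$-letters, and $z_R$ is its full twist.
- A word is **balanced** if every letter has exponent sum zero in it.
- For an $R$-letter $e$, we fix an $R$-word $\hat e$ that does not involve $e$ and represents $z_Re^{-1}$.

The word $\hat e$ exists by (P3). Indeed, if $z_R=AeB$, then centrality gives $z_R=BAe$.

**Lemma 4.2.** *Let $Q\in\mathcal Q$.*

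1. *A vertex outside $Q$ has at most two neighbours in $Q$.*
2. *Let $h$ be a letter with an endpoint $x\notin Q$. Then $h$ commutes with every $Q$-letter, except possibly the one joining two neighbours of $x$.*
3. *If $Q'\in\mathcal Q$ and $Q'\ne Q$, then $|Q\cap Q'|\le2$. Hence $\pi_Q(c')$ is freely trivial for every balanced $Q'$-word $c'$.*

**Proof.** A vertex $x\notin Q$ has a non-neighbour $y\in Q$, by maximality. Three neighbours of $x$ in $Q$, together with $x$ and $y$, would induce $K_5^-$. This proves the first statement. The second follows from Lemma 2.1. For the third, apply the first statement to a vertex of $Q'\setminus Q$. The word $\pi_Q(c')$ then involves at most one letter, with exponent sum zero. $\square$

**Lemma 4.3.** *Let $Q\in\mathcal Q$, let $c$ be a balanced $Q$-word of length at most $L$, and let $e$ be a $Q$-letter. Then $c$ can be converted, at cost $O(L^2)$, into a $Q$-word of length $O(L)$ that does not involve $e$.*

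**Proof.** Replace each $e$ by $\hat e^{-1}$, which represents $ez_Q^{-1}$. Since $z_Q$ is central in $P_Q$ and $e$ has exponent sum zero, the element of $P_Q$ is unchanged. The cost is $O(L^2)$ by (P4). $\square$

Lemmas 4.2(2) and 4.3 give the following at once.

**Corollary 4.4.** *Let $c$ be as in Lemma 4.3, let $h$ be a letter not in $Q$, and let $|k|\le L$. Then $h^kc$ can be converted into $ch^k$ at cost $O(L^2)$.*

### 4.3 Balanced words commute at quadratic cost

Moving a whole word past $c$ one letter at a time, using Corollary 4.4, would give only a cubic bound. The next proposition removes this loss.

**Proposition 4.5.** *Let $Q\ne Q'$ belong to $\mathcal Q$. Let $c$ be a balanced $Q$-word and $c'$ a balanced $Q'$-word, both of length at most $L$. Then $cc'$ can be converted into $c'c$ at cost $O(L^2)$.*

**Proof.** **Case (a):** *$Q$ and $Q'$ share a letter $e$.*

Use Lemma 4.3 to remove $e$ from both words. Every other $Q'$-letter has an endpoint outside $Q$, and the neighbours of that endpoint in $Q$ are the ends of $e$. By Lemma 4.2(2), it commutes with all $Q$-letters other than $e$. So the two new words commute letter by letter.

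**Case (b):** *$Q$ and $Q'$ share no letter.*

**Step 1: Linked pairs.** Call a $Q$-letter $f$ and a $Q'$-letter $h$ *linked* if $R=f\cup h$ is a clique. Letters that are not linked commute.

Suppose that $f$ and $h$ are linked. Some vertex of $h$ lies outside $Q$, and it is adjacent to all of $R\cap Q$. By Lemma 4.2(1), $R\cap Q=f$, and the neighbours in $Q$ of any vertex of $R\setminus Q$ are exactly the ends of $f$. The same holds with $(Q,f)$ and $(Q',h)$ interchanged. In particular each of $f,h$ determines the other.

List the linked pairs as $(f_j,h_j)$, $1\le j\le r$, and put $R_j=f_j\cup h_j$. We need three statements.

- (i) Every $R_j$-letter other than $f_j$ commutes with every $Q$-letter other than $f_j$.
- (ii) Every $R_j$-letter other than $h_j$ commutes with every $Q'$-letter other than $h_j$.
- (iii) If $i\ne j$, every $R_i$-letter $x\ne f_i$ commutes with every $R_j$-letter $y\ne h_j$.

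Statements (i) and (ii) follow from Lemma 4.2(2). In (iii), the case $y=f_j$ follows from (i), and the case $x=h_i$ follows from (ii).

In the remaining case, each of $x,y$ joins a vertex of $Q\setminus Q'$ to a vertex of $Q'\setminus Q$. Suppose that $x\cup y$ is a clique, and let $b$ be the end of $y$ in $Q\setminus Q'$. Then $b$ is adjacent to the end of $x$ outside $Q$, so $b\in f_i$. Thus $b$ lies in both $R_i\setminus Q'$ and $R_j\setminus Q'$. Its neighbours in $Q'$ are therefore the ends of $h_i$, and also the ends of $h_j$. This contradicts $i\neq j$. So $x\cup y$ is not a clique, and (iii) follows from Lemma 2.1.

**Step 2: Substitution.** We show that each $h_j$ in $c'$ can be replaced by $\hat f_j$ at total cost $O(L^2)$.

Make the replacements for $j=1,\dots,r$ in turn. Just before stage $j$, the current word $w$ consists of at most $L$ *syllables*. Up to inversion, each syllable is $h_j$, or another $Q'$-letter, or some $\hat f_i$ with $i<j$. By (ii) and (iii), every syllable other than $h_j^{\pm1}$ commutes with every $R_j$-letter other than $h_j$.

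Drop the index $j$, write $z=z_R$, and put
$$\rho_k=\hat h^{\,k}f^{-k}\qquad(k\in\mathbb Z).$$
This is an $R$-word of length $O(|k|)$ that does not involve $h$. So it can be moved past any syllable other than $h^{\pm1}$ at cost $O(|k|)$. We also have
$$\rho_k\,\hat f=h\,\rho_{k+1},\tag{2}$$
at cost $O(|k|+1)$. To see this, replace $\hat f$ on the left side by $zf^{-1}$, move the central element $z$ to the front, and replace it by $h\hat h$. Equation (2) also gives $\rho_{k+1}\hat f^{-1}=h^{-1}\rho_k$ at the same cost.

Let $w'$ be the result of replacing each syllable $h^{\pm1}$ of $w$ by $\hat f^{\pm1}$. Start with $w'=\rho_0w'$, and push the factor $\rho_k$ from left to right through all the syllables. The index always satisfies $|k|\le L$, so the total cost is $O(L^2)$. We finish with $w\rho_k$, where $k$ is the exponent sum of the syllables $h$ in $w$. This sum is zero, so $w'$ has been converted into $w$.

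**Step 3: Commutation.** After Step 2, the word $c'$ has become a product of at most $L$ syllables. Each is, up to inversion, an unlinked $Q'$-letter or some $\hat f_j$. Unlinked letters commute with all $Q$-letters. The element $\hat f_j=z_{R_j}f_j^{-1}$ commutes with $f_j$ by centrality, and with the other $Q$-letters by (i). Move this word past $c$ at cost $O(L^2)$, and undo Step 2. $\square$

### 4.4 The quadratic bound

A **block** is either a power of a letter or a balanced $Q$-word for some $Q\in\mathcal Q$.

**Lemma 4.6.** *For each $K$ there is $C$ with the following property. Let $W$ be a concatenation of at most $K$ blocks, of total length at most $L$. If $\pi_Q(W)=1$ in $P_Q$ for all $Q\in\mathcal Q$, then $W=1$ in $P_\Gamma$ and $\mathrm{Area}(W)\le CL^2$.*

**Proof.** Fix orders on the letters and on $\mathcal Q$. We make a number of moves bounded in terms of $K$. Each move costs $O(L^2)$ and keeps the length $O(L)$.

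First move all balanced blocks to the left of all powers. Suppose that $e^k$ precedes a balanced $Q$-word $c$. If $e$ is not a $Q$-letter, use Corollary 4.4. If it is, write $e^kc$ as $(e^kce^{-k})e^k$, whose first factor is again a balanced $Q$-word.

Next sort the powers, by exchanging adjacent blocks $e^kf^l$ with $e\ne f$. If $e\cup f$ is not a clique, the letters commute and the exchange costs $O(L^2)$. Otherwise both letters lie in some $Q\in\mathcal Q$, and we write
$$e^kf^l=(e^kf^le^{-k}f^{-l})\,f^le^k .$$
The first factor is a balanced $Q$-word, which we move to the left as before.

Every letter lies in some $Q$, so the hypothesis and (P3) show that $W$ is balanced. Hence the sorted powers cancel freely.

Finally, sort the balanced blocks using Proposition 4.5. This converts $W$ into $\prod_Qc_Q$, where each $c_Q$ is a balanced $Q$-word of length $O(L)$. By Lemma 4.2(3), $c_Q=\pi_Q(W)=1$ in $P_Q$. By (P4), each $c_Q$ has area $O(L^2)$. $\square$

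**Theorem 4.7.** *Suppose that $\Gamma$ has no induced $K_5^-$. Let $w$ be a word of length at most $L$ with $\pi_Q(w)=1$ for all $Q\in\mathcal Q$. Then $w=1$ in $P_\Gamma$, and $\mathrm{Area}(w)=O(L^2)$.*

**Proof.** For any word $w$, let $m(w)$ be the ordered product of the powers $e^{k_e}$, where $k_e$ is the exponent sum of $e$ in $w$. Put
$$c_Q(w)=\pi_Q(w)\,\pi_Q(m(w))^{-1},\qquad \mathcal N(w)=\Big(\prod_{Q\in\mathcal Q}c_Q(w)\Big)\,m(w).$$
Each $c_Q(w)$ is a balanced $Q$-word. So $\mathcal N(w)$ consists of a bounded number of blocks, and has length $O(|w|)$. By Lemma 4.2(3), $\pi_Q(\mathcal N(w))$ is freely equal to $\pi_Q(w)$.

It follows that Lemma 4.6 applies to $\mathcal N(w')\mathcal N(w'')\mathcal N(w'w'')^{-1}$ for any two words $w',w''$. Thus $\mathcal N(w')\mathcal N(w'')$ can be converted into $\mathcal N(w'w'')$ at cost $O((|w'|+|w''|)^2)$.

A word $w$ of length at most one is freely equal to $\mathcal N(w)$. By repeated halving, every word $w$ can be converted into $\mathcal N(w)$. If $A_j$ is the largest cost needed for $|w|\le2^j$, then
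$$A_0=0,\qquad A_{j+1}\le2A_j+O(4^j).$$
Hence $A_j=O(4^j)$.

If $\pi_Q(w)=1$ for all $Q$, then Lemma 4.6 applies to $\mathcal N(w)$ itself. This completes the proof. $\square$

In particular $P_\Gamma$ embeds in $\prod_QP_Q$. Embeddings of this kind are due to Cohen and Falk [CoF]; the point of Theorem 4.7 is the bound on area.

## 5. Proof of Main Theorem

**Theorem 5.1.** *Suppose that $\Gamma$ has at least two edges. The Dehn function of $P_\Gamma$ is exponential if $\Gamma$ has an induced subgraph isomorphic to $K_5^-$. It is quadratic otherwise.*

**Proof.** If there is an induced $K_5^-$, then $P_{K_5^-}$ is a retract of $P_\Gamma$. The lower bound follows from Proposition 3.4, and the upper bound is Proposition 4.1.

Otherwise Theorem 4.7 gives the quadratic upper bound. For the lower bound it suffices to find a subgroup $\mathbb Z^2$. If $\Gamma$ contains a triangle $R$, take an $R$-letter and $z_R$. If not, take any two distinct letters, which commute by Lemma 2.1. In both cases the two elements are independent in $H_1(P_\Gamma)$. $\square$

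We turn to automaticity. Recall that $I(\Gamma)$ has a vertex for each edge $e$ of $\Gamma$ and for each $Q\in\mathcal Q$, with $e$ joined to $Q$ when $e\subset Q$. Write $\overline P_Q$ for $P_Q$ modulo its centre.

**Proposition 5.2.** *Suppose that $\Gamma$ has no induced $K_5^-$. Let $I(\Gamma)$ have $k$ components and first Betti number $r$. Then $P_\Gamma\cong\mathbb Z^k\times\overline G$, where $\overline G$ is a normal subgroup of $\prod_Q\overline P_Q$ with quotient $\mathbb Z^r$. If $r>0$, then $P_\Gamma$ is not of type $FP_\infty$.*

**Proof.** By Theorem 4.7 we may regard $P_\Gamma$ as a subgroup of $\Pi=\prod_QP_Q$. By Lemma 4.2(3), a balanced $Q$-word has trivial image in all the other factors. So $P_\Gamma$ contains $[\Pi,\Pi]$.

Identify $H_1(\Pi)$ with the integer functions on the pairs $(Q,e)$ with $e\subset Q$, that is, on the edges of $I(\Gamma)$. Then $P_\Gamma$ is the full preimage of the subgroup $A$ of functions depending only on $e$. The centre $Z$ of $\Pi$ maps isomorphically onto the subgroup $A'$ of functions depending only on $Q$.

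Orient each edge of $I(\Gamma)$ from $Q$ to $e$. Then $A+A'$ is the group of coboundaries, and so
$$\Pi/(P_\Gamma Z)\cong H^1(I(\Gamma);\mathbb Z)\cong\mathbb Z^r .$$
Let $\overline G$ be the image of $P_\Gamma$ in $\overline\Pi=\Pi/Z$. It is normal, with quotient $\mathbb Z^r$.

The intersection $A\cap A'$ consists of the functions that are constant on each component of $I(\Gamma)$. Evaluation on one edge from each component gives a homomorphism $\Pi\to\mathbb Z^k$. It restricts to an isomorphism on the central subgroup $P_\Gamma\cap Z$. Hence $P_\Gamma\cong\mathbb Z^k\times\overline G$.

Suppose that $r>0$ and that $P_\Gamma$ is of type $FP_\infty$. Then $\overline G$ has finite-dimensional rational homology in each degree. This homology vanishes in high degrees, since $\overline\Pi$ has a finite classifying space by (P3). The homology of $\mathbb Z^r$ with any finite-dimensional coefficient module has Euler characteristic zero. The Lyndon–Hochschild–Serre spectral sequence therefore gives $\chi(\overline\Pi)=0$. But (P3) gives
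$$|\chi(\overline\Pi)|=\prod_Q(|Q|-2)!\neq0,$$
a contradiction. $\square$

**Theorem 5.3.** *For a finite graph $\Gamma$, the following are equivalent.*

1. *$P_\Gamma$ is biautomatic.*
2. *$P_\Gamma$ is automatic.*
3. *$P_\Gamma$ is of type $FP_\infty$ and satisfies a polynomial isoperimetric inequality.*
4. *$\Gamma$ has no induced $K_5^-$, and $I(\Gamma)$ is a forest.*
5. *$P_\Gamma$ is a direct product of a free abelian group and finitely many groups $\overline P_q$.*

**Proof.** The implications $1\Rightarrow2\Rightarrow3$ are standard (Section 2.1). Theorem 5.1 and Proposition 5.2 give $3\Rightarrow4$, and Proposition 5.2 gives $4\Rightarrow5$. The quotient of a biautomatic group by a central subgroup is biautomatic [Mo2], as is a direct product of biautomatic groups [E]. Together with (P4), this gives $5\Rightarrow1$. $\square$

## 6. Examples and Consequences

**Aspherical arrangements.** If $\Gamma$ is chordal, its arrangement is supersolvable and hence of fibre type [OT]. Then $M_\Gamma$ is aspherical and has the homotopy type of a finite complex. So Theorems 5.1 and 5.3 give:

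**Corollary 6.1.** *If $\Gamma$ is chordal, then $P_\Gamma$ is either biautomatic or has exponential Dehn function. The second alternative holds exactly when $\Gamma$ has an induced $K_5^-$.*

The graph $K_n$ minus an edge is chordal, and it has an induced $K_5^-$ when $n\ge5$. This answers the Question of the Introduction in the negative. These groups are also not CAT(0), since CAT(0) groups satisfy a quadratic isoperimetric inequality [BH].

**Other arrangements.** The group of a localization of an arrangement at a flat is a retract of the group of the arrangement. Indeed, a small ball about a generic point of the flat provides a section. Hence any arrangement with a localization linearly equivalent, after essentialization, to that of $K_5^-$ has at least exponential Dehn function.

**Plane curves.** The arrangement of $K_5^-$ projectivizes to nine planes in $\mathbb{CP}^3$. If $G$ is the group of their complement, then $P_{K_5^-}\cong\mathbb Z\times G$. So $G$ has exponential Dehn function as well. By the Zariski–Lefschetz theorem, a generic real plane section has the same group. We obtain nine real lines in $\mathbb{CP}^2$ whose complement has a fundamental group with exponential Dehn function.

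**Stallings–Bieri groups.** Let $\Gamma$ be a wheel with $k\ge4$ spokes. Its maximal cliques are $k$ triangles, and $I(\Gamma)$ is connected with one cycle. Proposition 5.2 identifies $P_\Gamma$ with the product of $\mathbb Z$ and the kernel of a map $F_2^k\to\mathbb Z$ that is onto on each factor. This kernel is a Stallings–Bieri group, and we recover the theorem of Carter and Forester [CaF] for $k\ge4$. Theorem 5.1 applies equally to the $1$-skeleton of any flag triangulation of a closed surface. There the rank $r$ of the abelian quotient can be arbitrarily large.

**Universal curves.** Let $\Sigma$ have genus $g$ and $n\ge2$ punctures, with $3g-3+n\ge1$. Apply Theorem 3.1 to the Birman exact sequence of its pure mapping class group. For pseudo-Anosov $f$, the numbers $i(f^{m}c,c)$ grow exponentially [FM, Chapter 14]. Hence the orbifold fundamental group of the fibre square of the punctured universal curve over $\mathcal M_{g,n}$ has at least exponential Dehn function. The group of the punctured universal curve itself is automatic, by Mosher's theorem [Mo1].

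**What remains open.** Our classification is for graphic arrangements only. We do not determine which other fibre-type arrangements have automatic groups. Nor do we know whether the Dehn function of an arbitrary arrangement group is determined by the intersection lattice.
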